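# Pinchings and Defect Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Matrices $A_n$ of norm less than one form a block diagonal of every operator whose essential numerical range contains the unit disc if and only if the harmonic means of $I-A_n^*A_n$ and $I-A_nA_n^*$ have non-summable norms. For infinite dimensional blocks, the same condition characterizes the sequences all of whose tails have this property. An example shows that the tails cannot be avoided.*

## Introduction

Hilbert spaces are complex and separable, and inner products are linear in the second variable. The operator $A$ always acts on an infinite dimensional space $\mathcal H$, and $W_e(A)$ is its essential numerical range. A closed subspace $E$ is identified with its projection, and $A_E$ is the compression of $A$ to $E$. We write $\simeq$ for unitary equivalence and $\mathcal D$ for the open unit disc.

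A sequence $\{A_n\}_{n\ge1}$ of operators on nonzero spaces is a *pinching* of $A$ if
$$\mathcal H=\bigoplus_{n=1}^\infty E_n\quad\text{with}\quad A_{E_n}\simeq A_n\ \text{ for all } n.$$
Its *tails* are the sequences $\{A_n\}_{n\ge m}$, $m\ge1$.

Suppose that $W_e(A)\supset\mathcal D$. Bourin [3] proved that $\{A_n\}$ is a pinching of $A$ whenever $\sup_n\|A_n\|<1$. Müller and Tomilov [8, Theorem 1.3] (see also [9]) weakened this hypothesis to $\|A_n\|<1$ and $\sum(1-\|A_n\|)=\infty$, which is the best earlier result known to us. For scalars their condition cannot be improved, as Herrero's study of the shift shows [5]. For larger blocks it is far from necessary.

For a strict contraction $X$, that is $\|X\|<1$, put
$$\Gamma(X)=2\left[(I-X^*X)^{-1}+(I-XX^*)^{-1}\right]^{-1}.$$
Our main result is the following.

> *Let $\{A_n\}$ be strict contractions. Every tail of $\{A_n\}$ is a pinching of every $A$ with $W_e(A)\supset\mathcal D$ if and only if*
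> $$\sum_{n=1}^\infty\|\Gamma(A_n)\|=\infty .$$
> *When the $A_n$ are matrices, of any sizes, this condition is necessary and sufficient for the sequence itself to be a pinching of every such $A$.*

Since $\Gamma(X)\ge(1-\|X\|^2)I$, this contains the theorems of [3] and [8] quoted above. The condition cannot be read from singular values. With $r_n=1-2^{-n}$, it holds for the first of the sequences
$$\begin{pmatrix}r_n&0\\0&0\end{pmatrix},\qquad\begin{pmatrix}0&r_n\\0&0\end{pmatrix}$$
and fails for the second.

Section 1 introduces the *depth* of a block and compares it with $\|\Gamma\|$. Section 2 proves a criterion in terms of depth which assumes nothing about the blocks and allows general sets of matrices in place of the disc. We deduce the result above, a version for the powers of $A$, and a version adapted to an individual operator. The paper ends with the example showing that tails are needed.

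## 1. Properties of matricial ranges and of the depth

In Propositions 1 and 2, in Theorem 1, and in the definitions they use, operators may be replaced by $d$-tuples of operators. Then $M_q$ denotes the $d$-tuples of $q\times q$ matrices. The norm is the maximum of the coordinate norms, and $V^*AV$ and direct sums are taken coordinatewise. Only Corollary 2 needs $d>1$.

The *essential matricial range* $W_e^q(A)$ (see [6]) is the set of $Z\in M_q$ satisfying the following equivalent conditions.

(a) There are isometries $V_k:\mathbb C^q\to\mathcal H$ with mutually orthogonal ranges such that $V_k^*AV_k\to Z$.

(b) For every subspace $M$ of finite codimension and every $\varepsilon>0$, there is an isometry $V:\mathbb C^q\to M$ with $\|V^*AV-Z\|<\varepsilon$.

Indeed, (b) gives (a) by induction. Under (a) we have $\|M^\perp V_k\|\to0$, so the isometric polar factor of $MV_k$ gives (b) for large $k$.

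Thus $W_e^1=W_e$. By (b), $W_e^q(A)$ is compact and is unchanged by compression to a subspace of finite codimension. By (a), $W_e^q(A_E)\subset W_e^q(A)$ for every infinite dimensional $E$.

Call two subspaces $E,F$ *$A$-orthogonal* if $F$ is orthogonal to $E$, $AE$ and $A^*E$. In that case $A_{E\oplus F}=A_E\oplus A_F$. If $\dim E<\infty$, the vectors $A$-orthogonal to $E$ form a subspace of finite codimension. The next proposition is the matrix form of a standard fact about $W_e$ (compare [3], [7]).

**Proposition 1.** *Each $W_e^q(A)$ is convex. If $Z_k\in\operatorname{int}W_e^{q_k}(A)$ for finitely or countably many $k$, then every subspace $M$ of finite codimension contains a subspace $E$ with $A_E\simeq\bigoplus Z_k$.*

**Proof.** Let $Y_1,\dots,Y_p\in W_e^q(A)$. By (b) we can choose successively isometries $V_i:\mathbb C^q\to M$ with pairwise $A$-orthogonal ranges and with $Y_i'=V_i^*AV_i$ as close to $Y_i$ as we wish. For convex weights $t_i$, the map $V=\sum\sqrt{t_i}\,V_i$ is an isometry and $V^*AV=\sum t_iY_i'$. This proves convexity.

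If $Z$ is an interior point, take for the $Y_i$ the vertices of a simplex having $Z$ in its interior. Then $Z$ is a convex combination of the $Y_i'$, provided these are close enough to the $Y_i$. So $Z$ is exactly a compression of $A_M$. Now realize $Z_1,Z_2,\dots$ in turn, each on a subspace of $M$ which is $A$-orthogonal to the preceding ones. ♦

A *domain* is a sequence $\Omega=\{\Omega_q\}$ of open sets $\Omega_q\subset M_q$, bounded uniformly in $q$, with $0\in\Omega_1$. The sets $\Omega_q$, $q\ge2$, may be empty. If they all are, we identify $\Omega$ with $\Omega_1$. We write
$$A\in\mathcal C(\Omega)\quad\text{if}\quad\Omega_q\subset W_e^q(A)\ \text{ for all }q.$$
So $A\in\mathcal C(\mathcal D)$ means $W_e(A)\supset\mathcal D$.

An *$\Omega$-sum* is a finite or countable direct sum of members of the $\Omega_q$, up to unitary equivalence. Fix an $\Omega$-sum $T_\Omega$ whose summands are dense in each $\Omega_q$, include the scalar $0$, and are each repeated infinitely often. Then $T_\Omega$ lies in $\mathcal C(\Omega)$, and so does every operator having $T_\Omega$ as a compression.

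We say that $X$ is *admissible* for $\Omega$ if
$$X=V^*TV\quad\text{for some $\Omega$-sum $T$ and some contraction } V.\tag{1}$$
Its *depth* is
$$\delta(X)=\sup\|I-V^*V\|\in[0,1],$$
where the supremum runs over all representations (1). Compressions and countable direct sums of admissible operators are admissible.

**Proposition 2.** *An operator $X$ is admissible if and only if it is a compression of every $A\in\mathcal C(\Omega)$. In that case there are a space $\mathbb Ce\oplus G$ with $\|e\|=1$, an $\Omega$-sum $S$ on $G$, and a subspace $L\subset\mathbb Ce\oplus G$ such that*
$$(0\oplus S)_L\simeq X\quad\text{and}\quad\|Le\|^2\ge\delta(X)/2 .$$

**Proof.** A compression of $T_\Omega$ is admissible. Conversely, given (1), define an isometry $J$ by
$$Jx=(I-V^*V)^{1/2}x\oplus Vx,\qquad\text{so that}\quad X=J^*(0\oplus T)J.\tag{2}$$
Since $0\oplus T$ is an $\Omega$-sum, Proposition 1 shows that $X$ is a compression of every $A\in\mathcal C(\Omega)$.

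Now choose the representation (1) and a unit vector $x$ so that $\langle x,(I-V^*V)x\rangle\ge\delta(X)/2$. Put $e=x\oplus0$. Let $S$ be the restriction of $0\oplus T$ to $G=e^\perp$, and let $L$ be the range of $J$. Then $\|Le\|^2=\|J^*e\|^2\ge\delta(X)/2$. ♦

We next estimate the depth for the disc. The variational formula for the parallel sum [1] extends $\Gamma$ to all contractions:
$$\langle x,\Gamma(X)x\rangle=2\inf_{y+z=x}\left(\|y\|^2-\|Xy\|^2+\|z\|^2-\|X^*z\|^2\right).$$
We have $0\le\Gamma(X)\le I$ and $\Gamma(0)=I$, and $\Gamma$ respects direct sums. If $x\in E$, restricting $y,z$ to $E$ and then replacing $X$ by $X_E$ can only increase the infimum. Hence, as in Ando's inequality for harmonic means [2],
$$\Gamma(X)_E\le\Gamma(X_E).\tag{3}$$

**Proposition 3.** *Let $\Omega=\mathcal D$.*

(i) *If $X$ is admissible, then $\delta(X)\le\|\Gamma(X)\|$.*

(ii) *Let $\|X\|<1$ and $d\ge1$. There are $r\in(0,1)$, a unitary $U$ with finite spectrum, and a contraction $V$ such that*
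$$I-V^*V=\tfrac14\Gamma(X)\quad\text{and}\quad X^j=V^*(rU^j)V\quad(1\le j\le d).$$

(iii) *If $X$ is a strict contraction, or a direct sum of strict contractions, then $X$ is admissible and*
$$\tfrac14\|\Gamma(X)\|\le\delta(X)\le\|\Gamma(X)\|.$$

**Proof.** (i) By (2) and (3),
$$\Gamma(X)\ge J^*\bigl(I\oplus\Gamma(T)\bigr)J\ge I-V^*V.$$

(ii) Write $\Gamma=\Gamma(X)$ and $R=(I-X^*X)^{-1}$. For $|\zeta|=1$ consider the operator Poisson kernel (see [4])
$$P(\zeta)=I+\sum_{j\ge1}\left(\bar\zeta^jX^j+\zeta^jX^{*j}\right)=(I-\zeta X^*)^{-1}(I-X^*X)(I-\bar\zeta X)^{-1}.$$
Its inverse is $(I-\bar\zeta X)R(I-\zeta X^*)$. Add to this the positive operator $(I+\bar\zeta X)R(I+\zeta X^*)$, and use $XRX^*=(I-XX^*)^{-1}-I$. We get
$$P(\zeta)^{-1}\le2(R+XRX^*)=4\Gamma^{-1}-2I.$$
As $\Gamma$ is invertible, there is $\varepsilon>0$ such that
$$P(\zeta)\ge\Gamma(4I-2\Gamma)^{-1}\ge\tfrac14\Gamma+\varepsilon I\quad\text{for all }\zeta.$$
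The series for $P$ converges uniformly. So, for $k\ge d$ large and $r<1$ close to $1$,
$$Q(\zeta)=I-\tfrac14\Gamma+\frac1r\sum_{j=1}^k\left(\bar\zeta^jX^j+\zeta^jX^{*j}\right)\ge0\quad\text{for all }\zeta.$$
Let $\omega$ run over the $N$-th roots of unity, where $N=2k+1$. Then
$$\frac1N\sum_\omega Q(\omega)=I-\tfrac14\Gamma,\qquad\frac1N\sum_\omega r\omega^jQ(\omega)=X^j\quad(1\le j\le k).$$
Take $U=\bigoplus_\omega\omega I$ and $Vx=\bigoplus_\omega N^{-1/2}Q(\omega)^{1/2}x$.

(iii) The operator $rU$ is a $\mathcal D$-sum. Apply (ii) with $d=1$ to each summand of $X$, take the direct sum of the resulting representations, and use (i). ♦

Part (iii) covers every normal $X$ such that $\|Xx\|<\|x\|$ for all $x\ne0$. This inequality is necessary for admissibility, because it holds for $\mathcal D$-sums. For non-normal operators it is not sufficient, as weighted shifts show.

**Proposition 4.** *Let $Xe_k=w_ke_{k+1}$, where $\{e_k\}_{k\ge1}$ is an orthonormal basis and $0\le w_k<1$. Then $X$ is a compression of every $A$ with $W_e(A)\supset\mathcal D$ if and only if $\sum\sqrt{1-w_k}=\infty$.*

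**Proof.** Suppose that $X$ is a compression of $T=T_{\mathcal D}$. Then $\|Te_k-e_{k+1}\|^2\le2-2w_k$, and therefore
$$\|T^me_k-e_{k+m}\|\le\sum_{j\ge k}\sqrt{2-2w_j}.$$
Since $T^m\to0$ strongly, the right side is at least $1$ for every $k$. So the series diverges.

Conversely, suppose that $s_k=\sum_{j<k}\sqrt{1-w_j}\to\infty$. Let $\{f_i\}$ be the standard basis of $\ell^2$. Let $u(s)$, $s\ge0$, move at unit speed along quarter circles from $f_1$ to $f_2$, then to $f_3$, and so on. The unit vectors $u_k=u(s_k)$ have nonnegative coordinates and satisfy $\|u_{k+1}-u_k\|^2\le1-w_k$. Hence $\langle u_{k+1},u_k\rangle\ge(1+w_k)/2$.

For each $i$, only finitely many $u_k$ have a nonzero $i$-th coordinate. Choose $r_i\in(0,1)$ with $r_i\ge2w_k/(1+w_k)$ for all those $k$, and set $R=\operatorname{diag}(r_i)$. Then $v_k=\langle u_{k+1},Ru_k\rangle$ is positive and at least $w_k$.

Let $S$ be the shift with weights $w_k/v_k\le1$. The compression of $S\otimes R\simeq\bigoplus r_iS$ to the span of the vectors $e_k\otimes u_k$ is $X$. So $X$ is admissible by Proposition 3(iii), and Proposition 2 applies. ♦

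## 2. The sharp pinching theorem

**Theorem 1.** *Let $\Omega$ be a domain and let $\{A_n\}_{n\ge1}$ be any sequence of operators on nonzero spaces. The following are equivalent.*

(a) *Every tail of $\{A_n\}$ is a pinching of every $A\in\mathcal C(\Omega)$.*

(b) *Every $A_n$ is admissible and $\sum\delta(A_n)=\infty$.*

*If the $A_n$ act on finite dimensional spaces, these are also equivalent to:*

(c) *The sequence $\{A_n\}$ is a pinching of every $A\in\mathcal C(\Omega)$.*

**Proof.** As in [3], we reduce the construction to a problem about a single block.

**[P]** Let $A\in\mathcal C(\Omega)$ with $\|A\|\le\gamma$, let $X$ be admissible, and let $h\in\mathcal H$. Find a subspace $E$ such that
$$A_E\simeq X,\qquad A_{E^\perp}\in\mathcal C(\Omega),\qquad\|Eh\|^2\ge c\,\delta(X)\|h\|^2,$$
where $c\in(0,1)$ depends only on $\gamma$ and $\Omega$.

The mixing of two vectors in step 1 and the splitting of the series in step 2 follow [8]. The new point is that $h$ is attached to a single null vector of a dilation of $X$. In this way only one direction of $X$ has to lie deep inside $\Omega$.

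*1. Solution of* [P]

We may assume $\|h\|=1$. Fix $t\in(0,1)$ so small that $\Omega_1$ contains the closed ball of centre $0$ and radius $t\gamma/(1-t)$. By Proposition 1 there is a unit vector $g$, $A$-orthogonal to $h$, with
$$\langle g,Ag\rangle=-\frac t{1-t}\langle h,Ah\rangle.$$
The unit vector $e=\sqrt t\,h+\sqrt{1-t}\,g$ satisfies $\langle e,Ae\rangle=0$.

Let $S$ be the $\Omega$-sum given for $X$ by Proposition 2. Apply Proposition 1 to $S\oplus T_\Omega$. We obtain orthogonal subspaces $G$ and $G'$, both $A$-orthogonal to $h$ and $g$, with $A_G\simeq S$ and $A_{G'}\simeq T_\Omega$. Then $A_{\mathbb Ce\oplus G}=0\oplus A_G$. Hence there is $E\subset\mathbb Ce\oplus G$ with $A_E\simeq X$ and $\|Ee\|^2\ge\delta(X)/2$.

The projection of $h$ on $\mathbb Ce\oplus G$ is $\sqrt t\,e$, so $\|Eh\|^2\ge t\,\delta(X)/2$. Since $G'\subset E^\perp$, we have $A_{E^\perp}\in\mathcal C(\Omega)$. This solves [P] with $c=t/2$.

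*2. Sufficiency of* (b)

Condition (b) passes to tails, so it is enough to prove (c), for blocks of any dimensions. Let $A\in\mathcal C(\Omega)$ and $\gamma=\|A\|$. Fix an orthonormal basis $\{h_k\}$ of $\mathcal H$. Split the positive integers into sets $N_1,N_2,\dots$ with $\sum_{n\in N_k}\delta(A_n)=\infty$ for each $k$.

Put $F_0=0$. Suppose that $F_{n-1}=E_1\oplus\dots\oplus E_{n-1}$ has been built and that $A_{F_{n-1}^\perp}\in\mathcal C(\Omega)$. Let $k$ be the index with $n\in N_k$. Apply [P] to this compression, to $X=A_n$ and to $h=F_{n-1}^\perp h_k$. We get $E_n\subset F_{n-1}^\perp$ with $A_{E_n}\simeq A_n$, with $A_{F_n^\perp}\in\mathcal C(\Omega)$, and with
$$\|F_n^\perp h_k\|^2\le\bigl(1-c\,\delta(A_n)\bigr)\|F_{n-1}^\perp h_k\|^2.$$
For each $k$ the norms $\|F_n^\perp h_k\|$ are nonincreasing in $n$, and $\prod_{n\in N_k}(1-c\,\delta(A_n))=0$. So $F_n^\perp h_k\to0$ for every $k$, which means that $\sum E_n=I$.

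*3. Necessity of* (b)

Under (a) or (c), each $A_n$ is a compression of $T=T_\Omega$, hence admissible. Let $P$ be the infinite dimensional subspace carrying the scalar summands $0$ of $T$.

For a subspace $E$, let $V$ be the restriction of $P^\perp$ to $E$. Then $T_E=V^*TV$ and $I-V^*V=P_E$. So every unit vector $e\in P$ satisfies
$$\|Ee\|^2\le\|EP\|^2=\|P_E\|\le\delta(T_E).\tag{4}$$

Fix $m$. Under (a), sum (4) over subspaces realizing $\{A_n\}_{n\ge m}$ as a pinching of $T$. Under (c), with finite dimensional blocks, take subspaces $E_n$ realizing the whole sequence, choose $e\in P$ orthogonal to $E_1,\dots,E_{m-1}$, and sum (4) over $n\ge m$. In both cases $\sum_{n\ge m}\delta(A_n)\ge1$. As $m$ is arbitrary, the series diverges. ♦♦

For the disc the criterion becomes explicit, and it can be tested on any single contraction with $\Gamma\neq0$. We write $\|\cdot\|_e$ for the essential norm, which is zero in finite dimension.

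**Theorem 2.** *Let each $A_n$ be a strict contraction or a direct sum of strict contractions. The following are equivalent.*

(a) $\sum\|\Gamma(A_n)\|=\infty$.

(b) *Every tail of $\{A_n\}$ is a pinching of every $A$ with $W_e(A)\supset\mathcal D$.*

(c) *There is a contraction $B$ with $\Gamma(B)\ne0$ such that every tail of $\{A_n\}$ is a pinching of $B$.*

*If $\sum\|\Gamma(A_n)\|_e<1$, and in particular if the $A_n$ are matrices, these are also equivalent to:*

(d) *The sequence $\{A_n\}$ is a pinching of every $A$ with $W_e(A)\supset\mathcal D$.*

**Proof.** Theorem 1 and Proposition 3 give (a) ⇒ (b). Clearly (b) implies (d), and it implies (c) with $B=T_{\mathcal D}$.

Let $\{E_n\}$ realize $\{A_n\}$ as a pinching of a contraction $B$, and put $\Gamma=\Gamma(B)$. Then $\Gamma=\sum\Gamma^{1/2}E_n\Gamma^{1/2}$ strongly. The $n$-th term has the same norm and the same essential norm as $E_n\Gamma E_n$. By (3),
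$$\|\Gamma(B)\|\le\sum\|\Gamma(A_n)\|.\tag{5}$$
If the right side is finite, the series for $\Gamma$ converges in norm, and we also get
$$\|\Gamma(B)\|_e\le\sum\|\Gamma(A_n)\|_e.\tag{6}$$
Applying (5) to each tail gives (c) ⇒ (a). Since $\|\Gamma(T_{\mathcal D})\|_e=1$, inequality (6) gives (d) ⇒ (a) under the additional hypothesis. ♦

For many individual operators this describes all pinchings with finite blocks.

**Corollary 1.** *Suppose that $W_e(A)\supset\mathcal D$, that $\|Ax\|<\|x\|$ for all $x\ne0$, and that $\Gamma(A)$ is not compact. (Multiplication by $z$ on $L^2(\mathcal D)$ is an example.) A sequence of matrices $\{A_n\}$ is a pinching of $A$ if and only if $\|A_n\|<1$ for all $n$ and $\sum\|\Gamma(A_n)\|=\infty$.*

**Proof.** Sufficiency follows from Theorem 2. Conversely, finite dimensional compressions of $A$ are strict contractions, and by (6) a convergent series would make $\Gamma(A)$ compact. ♦

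The next conclusion was obtained in [8] under the hypothesis $\sum(1-\|A_n\|)^d=\infty$. Our condition does not depend on $d$. For matrices it cannot be weakened, by Corollary 1.

**Corollary 2.** *Let $d\ge1$, and suppose that the polynomial hull of the spectrum of $A$ contains $\mathcal D$. Let $A_n$ be strict contractions with $\sum\|\Gamma(A_n)\|=\infty$. Then there are isometries $V_n$ with $\sum V_nV_n^*=I$ such that*
$$V_n^*A^jV_n=A_n^j\qquad(n\ge1,\ 1\le j\le d).$$

**Proof.** Let $\Omega\subset\mathbb C^d$ be the interior of the convex hull of the curve $\{(\zeta,\dots,\zeta^d):|\zeta|=1\}$. It contains $0$, because a nonzero real trigonometric polynomial with no constant term takes both signs. Hence it contains $r(\zeta,\dots,\zeta^d)$ for $0\le r<1$ and $|\zeta|=1$. By Proposition 3(ii), the tuple $(A_n,\dots,A_n^d)$ is admissible for $\Omega$, with depth at least $\|\Gamma(A_n)\|/4$.

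By [7, Theorem 4.6], we have $(\lambda,\dots,\lambda^d)\in W_e(A,\dots,A^d)$ whenever $\lambda$ is interior to the polynomial hull of the spectrum of $A$. Since $W_e$ is closed and convex, $(A,\dots,A^d)\in\mathcal C(\Omega)$. Theorem 1 applies. ♦

Theorem 1 also shows what should replace the operator norm when $A$ is fixed. Suppose that $0\in\operatorname{int}W_e(A)$. Let $\nu_A(X)$ be the infimum of the $r>0$ such that all finite dimensional compressions of $X/r$ lie in $\bigcup_qW_e^q(A)$.

**Corollary 3.** *If $\nu_A(A_n)<1$ for all $n$ and $\sum(1-\nu_A(A_n))=\infty$, then $\{A_n\}$ is a pinching of $A$. In the other direction, an operator $X$ which occurs infinitely often in a pinching of $A$ satisfies $\nu_A(X)\le1$.*

**Proof.** The second assertion follows from definition (a) of $W_e^q$.

For the first, take $\Omega_q=\operatorname{int}W_e^q(A)$. The function $\nu_A$ is sublinear, by convexity of the $W_e^q(A)$. If $\rho\mathcal D\subset W_e(A)$, then Propositions 2 and 3, applied on subspaces of finite codimension, give $\nu_A(X)\le\|X\|/\rho$. So $\nu_A$ is norm continuous, and every $Z\in M_q$ with $\nu_A(Z)<1$ lies in $\Omega_q$.

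Let $\nu_A(X)<r<1$. Like every operator, $X$ is block tridiagonal for some decomposition $\bigoplus G_k$ into finite dimensional subspaces. Let $Y$ be obtained from $X$ by multiplying the off-diagonal blocks by $p/(p-1)$. Then $\|Y-X\|\le2\|X\|/(p-1)$, so $\nu_A(Y)<r$ for a large integer $p$.

For $i=1,\dots,p$, obtain $Y_i$ from $Y$ by deleting the two blocks linking $G_k$ and $G_{k+1}$ whenever $k\equiv i \pmod p$. Each $Y_i/r$ is a direct sum of finite dimensional compressions of $Y/r$, hence an $\Omega$-sum. Moreover
$$X=\frac1p\sum_iY_i=V^*\Bigl(\bigoplus_iY_i/r\Bigr)V,\qquad Vx=\sqrt{r/p}\,(x,\dots,x).$$
Here $V^*V=rI$. Thus $X$ is admissible and $\delta(X)\ge1-\nu_A(X)$. Theorem 1 applies. ♦

For instance, the infinite direct sum $A$ of copies of $\left(\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right)$ has $W_e(A)=\overline{\mathcal D}$ and $\nu_A(A)\le1$. For this operator Corollary 3 allows blocks of norm close to $2$.

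One would like conditions (a) and (d) of Theorem 2 to be equivalent for all strict contractions. We end by showing that they are not.

**Proposition 5.** *Let $\{A_n\}$ consist of twelve zero operators on infinite dimensional spaces, followed by the scalars*
$$\lambda_{\zeta,j}=(1-2^{-j})\zeta\qquad(\zeta\in\{1,i,-1,-i\},\ j\ge1),$$
*each repeated $j$ times. Then $\sum\|\Gamma(A_n)\|<\infty$, and yet $\{A_n\}$ is a pinching of every $A$ with $W_e(A)\supset\mathcal D$.*

**Proof.** The series is at most $12+8\sum j2^{-j}$. We shall use the averaging device of [3] in the following form. Conjugation by the Fourier matrix of order $p$, tensored with the identity, turns $B_1\oplus\dots\oplus B_p$ into a block matrix whose $p$ diagonal blocks all equal $\frac1p\sum B_l$.

Suppose first that one of the four points $\zeta$ lies in $\Omega=\operatorname{int}W_e(A)$. There is then $s\in(0,1)$ with $\lambda_{\zeta,j}/s\in\Omega$ for all $j$. These scalars have depth at least $1-s$ for $\Omega$, and all the blocks are admissible. So Theorem 1 applies.

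We may therefore assume that all four points lie on the boundary of $W_e(A)$. A support line of $W_e(A)$ at $\zeta$ must be tangent to the circle. Hence $\operatorname{Re}\bar\zeta z\le1$ for $z\in W_e(A)$. It follows that the spectral subspace of $\operatorname{Re}\bar\zeta A$ for $(2,\infty)$ has a finite dimension $n_\zeta$.

*1. Placing the scalars*

Suppose that some $n_\zeta>0$. Let $h$ be a unit eigenvector of $\operatorname{Re}\bar\zeta A$ with eigenvalue greater than $2$, and put $z=\langle h,Ah\rangle$. Since $\operatorname{Re}\bar\zeta z>1$, we have $|\zeta-(z-\zeta)/p|<1$ for some large integer $p$. Choose an index $j>p$, not used before, so large that $\lambda=\lambda_{\zeta,j}$ satisfies
$$\mu:=\lambda-(z-\lambda)/p\in\mathcal D.$$
By Proposition 1 there is a subspace $G$ containing $h$ with $A_G\simeq z\oplus\mu I_p$. Averaging splits $G$ into $p+1\le j$ orthogonal lines, each with compression $\lambda$.

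Now replace $A$ by $A_{G^\perp}$. The essential numerical range is unchanged. By the min-max principle none of the four integers increases, and $n_\zeta$ decreases because $G^\perp\subset h^\perp$.

After finitely many steps all four integers vanish. The real and imaginary parts of the remaining operator then have norm at most $2$. Let $T$ be the direct sum of the scalars not yet used. Realize $T\oplus T_{\mathcal D}$ by Proposition 1, and remove the subspace carrying $T$. We are left with an operator, still called $A$, such that $\|A\|\le4$ and $W_e(A)\supset\mathcal D$.

*2. Placing the zero blocks*

Fix an orthonormal basis $\{h_k\}$. We build orthogonal finite dimensional subspaces $G_k$, and write $F_k=G_1\oplus\dots\oplus G_k$, with $F_0=0$.

Given $F_{k-1}$, choose a nonzero finite dimensional $R\perp F_{k-1}$ such that $F_{k-1}\oplus R$ contains $h_k$, $AF_{k-1}$ and $A^*F_{k-1}$. The direct sum of five copies of $-A_R/5$ is a strict contraction. By Propositions 2 and 3, it is the compression of $A$ to a subspace $L$ which is $A$-orthogonal to $F_{k-1}\oplus R$. Put $G_k=R\oplus L$. Averaging splits $G_k$ into six nonzero orthogonal subspaces $G_{k,1},\dots,G_{k,6}$, each with compression $0$.

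The $G_k$ span the space, and $G_k$ is $A$-orthogonal to $G_m$ when $|k-m|\ge2$. So the twelve subspaces
$$\bigoplus_{k\text{ even}}G_{k,l},\qquad\bigoplus_{k\text{ odd}}G_{k,l}\qquad(1\le l\le6)$$
complete the pinching. ♦

We have no description of all the sequences which satisfy (d) but not (a) in Theorem 2. No such description can depend on the operators $\Gamma(A_n)$ alone. Indeed, replace each scalar $\lambda$ in Proposition 5 by $-|\lambda|$, which leaves every $\Gamma(A_n)$ unchanged. The new sequence is not a pinching of $A=T_{\mathcal D}\oplus20$. If it were, the argument for (5) would bound the norm of the positive operator $I+\operatorname{Re}A$ by $12+4\sum j2^{-j}=20$, whereas this norm is $21$.
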